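# A short proof of the Mayr–Ruškuc theorem on subalgebras of finite co-rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a subalgebra of an associative algebra $A$ over a commutative Noetherian ring, with $A/B$ finitely generated as a module. Mayr and Ruškuc proved that $A$ is finitely presented if and only if $B$ is. We give a short, self-contained proof in which both implications come from one triangular change of basis in a free algebra. The same proof gives the optimal hypothesis on the module $A/B$ over an arbitrary commutative ring.

## 1. Introduction

Throughout, $K$ is a commutative ring with $1$. Algebras are associative $K$-algebras, not necessarily commutative or unital. The free algebra $K\langle X\rangle$ has the nonempty words in $X$ as a basis, and $KX$ denotes the span of the letters. An algebra is *finitely presented* if it is isomorphic to $K\langle X\rangle/I$ with $X$ finite and $I$ finitely generated as an ideal.

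**Theorem 1** (Mayr–Ruškuc [4, Theorem 1.1]). *Let $K$ be Noetherian, and let $B$ be a subalgebra of a $K$-algebra $A$ such that $A/B$ is a finitely generated $K$-module. Then $A$ is finitely presented if and only if $B$ is finitely presented.*

### Previous work

Lewin proved that a subring of finite index in a finitely generated ring is finitely generated [2]. He also proved that, over a field, a subalgebra of finite codimension in a free algebra of finite rank is finitely presented [3, Section VII]. Voden extended this to finitely presented algebras over a field [7, Corollary 5].

The only proof of Theorem 1 in full generality that I know of is the original one. It has four parts:

1. a reduction from subalgebras to ideals [4, Lemma 2.1];
2. a presentation theorem for extensions, used to pass from $B$ to $A$ [4, Section 3];
3. a Reidemeister–Schreier rewriting argument for right ideals of free algebras, which takes eight lemmas and uses two auxiliary module actions and a section that need not be linear [4, Section 4];
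4. a lemma on ideal generators, quoted from Voden [7, Lemma 4].

### What is new

The proof in Section 2 eliminates parts 1 and 2. It replaces part 3 by Proposition 3, which applies directly to subalgebras and needs no rewriting map or auxiliary action. Part 4 takes a few lines and is proved here too, so no result from the papers above is used.

Our generators, which come from cutting words into blocks of length two or three, are those Mayr and Ruškuc use in their separate proof of finite *generation* [4, Section 5]. As in their Section 4, we impose one relation for each pair of generators. The new observation is that the products of blocks, together with the letters, form a *basis* of the free algebra. This gives a normal form at once, and the relations can be shown to suffice without being computed.

Section 3, which is not needed for Theorem 1, extends the theorem to arbitrary $K$ under optimal hypotheses on $A/B$.

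## 2. The proof

We begin with the standard fact that finite presentability does not depend on the choice of generators (compare [5, Lemmas 1.1 and 1.2]).

**Lemma 2.** *Let $I$ be an ideal of an algebra $P$.*

*(a) If $P$ is finitely presented and $I$ is a finitely generated ideal, then $P/I$ is finitely presented.*

*(b) If $P$ is finitely generated and $P/I$ is finitely presented, then $I$ is a finitely generated ideal.*

*Proof.* (a) Add lifts of the generators of $I$ to the relations of $P$.

(b) Take a surjection $q\colon K\langle Z\rangle\to P/I$ with $Z$ finite and with kernel generated by a finite set $W$. Lift $q$ to a homomorphism $\theta\colon K\langle Z\rangle\to P$. For each $g$ in a finite generating set of $P$, choose $p_g$ with $g-\theta(p_g)\in I$. Let $H\subseteq I$ be the ideal generated by these differences and $\theta(W)$. Then $P=\operatorname{im}\theta+H$, so
$$I=(I\cap\operatorname{im}\theta)+H=\theta(\ker q)+H=H.\qquad\square$$

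The next proposition is the main step. It holds over any $K$.

**Proposition 3.** *Let $X$ be finite, and let $R$ be a subalgebra of $F=K\langle X\rangle$ with $F=R+KX$. Put $L=R\cap KX$. If the $K$-module $L$ is finitely generated (respectively, finitely presented), then so is the algebra $R$.*

*Proof.* **Step 1: a basis.** For each word $w$ of length $2$ or $3$, choose $r_w\in R$ with $r_w-w\in KX$. Every word $w$ of length at least $2$ factors uniquely as $w=w_1\cdots w_k$, where $w_1,\dots,w_{k-1}$ have length $2$ and $w_k$ has length $2$ or $3$. Put $r_w=r_{w_1}\cdots r_{w_k}$. Then
$$r_w=w+(\text{a linear combination of shorter words}).$$
By triangularity, the letters and the elements $r_w$ together form a $K$-basis of $F$. Every $r_w$ lies in $R$, so
$$R=L\oplus\bigoplus_{|w|\ge2}Kr_w. \tag{1}$$

**Step 2: generators and relations.** Take a finite alphabet $Y=Y_1\sqcup Y_2\sqcup Y_3$, where $Y_1$ indexes a generating set of the module $L$, and $Y_i=\{y_w:|w|=i\}$ for $i=2,3$. Let $\pi\colon K\langle Y\rangle\to R$ be the homomorphism sending $Y_1$ to those generators and $y_w$ to $r_w$.

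Call the following words in $Y$ *normal*:

- the letters of $Y_1$;
- the words $uy$, where $u$ is a possibly empty word in $Y_2$ and $y\in Y_2\cup Y_3$.

Let $N$ be their span. The normal words of the second kind map bijectively to the elements $r_w$. Hence (1) gives
$$\pi(N)=R,\qquad N\cap\ker\pi=\ker(KY_1\to L).$$
In particular, $R$ is finitely generated.

Now suppose that $L$ is finitely presented, so that $N\cap\ker\pi$ is a finitely generated module. For all $y,z\in Y$, choose $n_{y,z}\in N$ with $\pi(n_{y,z})=\pi(yz)$. Let $J$ be the ideal generated by $N\cap\ker\pi$ and the elements $yz-n_{y,z}$. Then $J$ is finitely generated and $J\subseteq\ker\pi$.

**Step 3: these relations suffice.** Put $M=N+J$. This submodule contains every letter and every product of two letters.

A letter of $Y_2$ followed by a normal word is either a normal word or a product of two letters. Hence $Y_2M\subseteq M$.

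Every normal word, of either kind, has the form $uy$ with $u$ a possibly empty word in $Y_2$ and $y\in Y$. For any $z\in Y$ we therefore have
$$(uy)z=u(yz)\in uM\subseteq M.$$
Thus $MY\subseteq M$. Since $Y\subseteq M$, it follows that $M$ contains every nonempty word. So $K\langle Y\rangle=N+J$, and
$$\ker\pi=(N\cap\ker\pi)+J=J.\qquad\square$$

**Proof of Theorem 1.** If either $A$ or $B$ is finitely presented, then $A$ is finitely generated. Enlarge a finite generating set of $A$ so that it also spans the module $A/B$. This gives a surjection $F=K\langle X\rangle\to A$, with $X$ finite, under which $KX$ maps onto $A/B$. Let $I$ be its kernel and $R$ the preimage of $B$. Then
$$A\cong F/I,\qquad B\cong R/I,\qquad F=R+KX.$$
As $K$ is Noetherian, the module $L=R\cap KX$ is finitely presented. By Proposition 3, the algebra $R$ is finitely presented.

By Lemma 2, applied to $F$ and to $R$, it remains to show that *$I$ is finitely generated as an ideal of $F$ if and only if it is finitely generated as an ideal of $R$.*

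A set generating $I$ as an ideal of $R$ also generates it as an ideal of $F$. Conversely, let a finite set $W$ generate $I$ as an ideal of $F$. Then $I$ is spanned by the elements $afb$, where $f\in W$ and $a,b$ are possibly empty words. Write $a=r+s$ and $b=r'+t$ with $r,r'\in R$ and $s,t\in K1+KX$, where $1$ is the empty word. Then
$$afb=rfr'+r(ft)+(sf)r'+sft.$$
So the finite subset $W\cup XW\cup WX\cup XWX$ of $I$ generates $I$ as an ideal of $R$. $\square$

## 3. Complements

### Arbitrary coefficient rings

The Noetherian hypothesis was used only to make $L$ finitely presented. A module $Q$ is *of type* $FP_2$ if $Q\cong K^n/L'$ for some $n$ and some finitely presented submodule $L'$.

**Theorem 4.** *Let $K$ be any commutative ring with $1$, and let $B$ be a subalgebra of a $K$-algebra $A$.*

*(a) If $A/B$ is a finitely presented module and $B$ is finitely presented, then $A$ is finitely presented.*

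*(b) If $A/B$ is of type $FP_2$ and $A$ is finitely presented, then $B$ is finitely presented.*

*Both hypotheses on $A/B$ are optimal: if a finitely generated module $Q$ fails one of them, then the corresponding implication fails for some pair with $A/B\cong Q$.*

*Proof.* Define $F,I,R,L$ as in the proof of Theorem 1, so that $KX/L\cong A/B$. Whenever $A/B\cong K^n/L'$, Schanuel's lemma gives $L\oplus K^n\cong L'\oplus KX$. Thus $L$ is finitely generated in case (a) and finitely presented in case (b).

In case (b), the proof of Theorem 1 now applies unchanged. In case (a), $R$ is finitely generated by Proposition 3. By Lemma 2(b), $I$ is finitely generated as an ideal of $R$, and hence as an ideal of $F$.

For optimality we use algebras with zero multiplication, as in [4, Example 6.1]. Such an algebra is finitely presented if and only if it is finitely presented as a module. In one direction, take the linear parts of the relations. In the other, add the relations $xx'=0$ for all generators $x,x'$.

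If $Q$ is not finitely presented, take $A=Q$ and $B=0$. If $Q=K^n/L'$ is not of type $FP_2$, take $A=K^n$ and $B=L'$. $\square$

In particular, the equivalence in Theorem 1 holds over every $K$ when $A/B$ is finitely generated and projective. It also holds when $A/B$ is finitely presented and $K$ is coherent, meaning that finitely generated submodules of each $K^n$ are finitely presented.

### Semigroups

By a routine translation, Section 2 also proves a theorem of Ruškuc whose original proof is a long case analysis (see the survey [1, Section 3.2]).

**Corollary 5** (Ruškuc [6]). *Let $T$ be a subsemigroup of a semigroup $S$ with $S\setminus T$ finite. Then $S$ is finitely presented if and only if $T$ is.*

*Proof.* Theorem 1 applies to the semigroup rings $\mathbb Z[T]\subseteq\mathbb Z[S]$. So it suffices to check the standard fact that a semigroup $S$ is finitely presented if and only if the ring $\mathbb Z[S]$ is.

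Either condition makes $S$ finitely generated, since the supports of ring generators of $\mathbb Z[S]$ generate $S$. Write $S=X^+/\rho$, where $X^+$ is the free semigroup on a finite set $X$. For $\sigma\subseteq\rho$, let $I_\sigma$ be the ideal of $\mathbb Z\langle X\rangle$ generated by all $u-v$ with $(u,v)\in\sigma$.

The quotient $\mathbb Z\langle X\rangle/I_\sigma$ is the semigroup ring of $\langle X\mid\sigma\rangle$, since the two have the same universal property. Hence $\sigma$ generates the congruence $\rho$ if and only if $I_\sigma=I_\rho$. A finite $\sigma$ with this property exists exactly when $I_\rho$ is finitely generated. By Lemma 2, this holds exactly when $\mathbb Z[S]$ is finitely presented. $\square$
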